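# Holomorphically Homogeneous Strictly Pseudoconvex Hypersurfaces in $\mathbb C^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holomorphically homogeneous real hypersurfaces have been classified locally in $\mathbb C^2$ and $\mathbb C^3$. We extend the strictly pseudoconvex part of this classification to $\mathbb C^4$, with no assumption on the symmetry algebra. Every such hypersurface is a tube with an affinely homogeneous base, or the graph of a Kähler potential from a short list, or a member of one of seven explicit one-parameter families. The members of these families are pairwise inequivalent and lie outside the first two classes. In particular, every simply homogeneous strictly pseudoconvex hypersurface in $\mathbb C^4$ is a tube.

**Keywords:** homogeneous manifold, real hypersurface, strict pseudoconvexity, Lie algebra, abelian ideal, support function.

**Contents**

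Introduction
1. Basic definitions and earlier approaches
2. Statements of the theorems on homogeneity in $\mathbb C^4$
3. Scheme of the proof
4. Algebras with a three-dimensional abelian ideal
5. Algebras whose abelian ideals have dimension at most two
6. Semisimple algebras and final conclusions

Appendix. The exceptional families

References

## Introduction

E. Cartan [1] showed that a homogeneous strictly pseudoconvex hypersurface in $\mathbb C^2$ is either a tube over an affinely homogeneous curve or a member of three projectively homogeneous families. The classification in $\mathbb C^3$ is the main theorem of Loboda's paper [2]. It incorporates results of Fels–Kaup [3], Doubrov–Medvedev–The [4] and Kossovskiy–Loboda [5]. Its simply homogeneous part was corrected and independently proved by Doubrov–Merker–The [6].

In $\mathbb C^4$ the results known to us concern special classes. These include hypersurfaces with large stabilizers [7], orbits of particular families of 7-dimensional Lie algebras [8–11], certain Levi-degenerate hypersurfaces [12], and compact homogeneous hypersurfaces [13–15]. The method of [2, 5] runs through a list of abstract Lie algebras. In dimension seven that list has more than a thousand types [10].

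Here we treat all strictly pseudoconvex homogeneous hypersurfaces in $\mathbb C^4$ without such a list. We take an abelian ideal of maximal dimension and view the hypersurface as a family of tubes. The support function of this family is concave in one group of variables and plurisubharmonic in the other. These two sign conditions exclude almost all algebras.

The result has the shape of Cartan's theorem: tubes with affinely homogeneous bases, together with an explicit list of everything else. It has two limitations. Indefinite and degenerate Levi forms are not considered. Also, we do not enumerate the affinely homogeneous bases in $\mathbb R^4$. That is a problem of real affine geometry, solved in [16] when the affine stabilizer has positive dimension.

## 1. Basic definitions and earlier approaches

Let $M$ be the germ at a point $o$ of a real-analytic hypersurface. Its *symmetry algebra* $\mathfrak g(M)$ consists of the germs of holomorphic vector fields whose real parts are tangent to $M$.

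**Definition.** A subalgebra of $\mathfrak g(M)$ is *transitive* if its values span $T_oM$. The germ $M$ is *homogeneous* if $\mathfrak g(M)$ is transitive, and *simply homogeneous* if also $\dim\mathfrak g(M)=\dim M$.

Equivalence always means local biholomorphic equivalence. We abbreviate "strictly pseudoconvex" to SPC. A *tube* is a hypersurface $\mathbb R^n+iS$, where $S\subset\mathbb R^n$ is its *base*. We write $v=\operatorname{Im}w$ and $y_j=\operatorname{Im}z_j$. The statement to be extended is the following.

**THEOREM 1.1 ([2, 4, 5]).** *A homogeneous SPC hypersurface in $\mathbb C^3$ is equivalent to a tube with an affinely homogeneous base, or to $v=\ln(1+|z_2|^2)+\psi(z_1)$ with $\psi$ a potential of a metric of constant curvature, or to a hypersurface of Cartan type with algebra $\mathfrak{so}(4)$, $\mathfrak{so}(3,1)$ or $\mathfrak{so}(2,2)$.*

Several of our tools come from earlier work:

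- Encoding a germ by a pair of Lie algebras is standard [3, 4].
- An abelian ideal of full dimension produces a tube [5, Prop. 3.1].
- The normalizer criterion in Lemma 1 is a local form of the anticanonical fibration [14].
- The comparison of roots in §6.1 follows the compact case [15].
- The positivity in (3.2) is the infinitesimal form of Kiselman's minimum principle [17].
- Reduction along abelian ideals is familiar from homogeneous Kähler geometry [18].

Besides standard Lie theory, we use three classical theorems.

- **Chern–Moser [19].** An SPC hypersurface in $\mathbb C^4$ is spherical if and only if its curvature tensor vanishes. The symmetry algebra of the sphere is $\mathfrak{su}(4,1)$, acting on $\mathbb{CP}^4$.
- **Borel [20].** A homogeneous Kähler manifold of a simple Lie group is a flag manifold if the group is compact. Otherwise it fibres holomorphically, with flag manifolds as fibres, over the symmetric space of the group, which is Hermitian.
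- **Hano [21].** A left-invariant Kähler metric on a unimodular Lie group is flat.

## 2. Statements of the theorems on homogeneity in $\mathbb C^4$

**THEOREM 2.1.** *A germ of a hypersurface in $\mathbb C^4$ is homogeneous and SPC if and only if it is equivalent to a germ from one of the following classes.*

**I.** *Tubes over affinely homogeneous hypersurfaces of $\mathbb R^4$ with definite second fundamental form.*

**II.** *Hypersurfaces $v=\varphi(z_1,z_2,z_3)$, where $\varphi$ is one of:*

1. $\ln(1+|z_3|^2)+\psi(z_1,z_2)$, *with $\psi$ a potential of a locally homogeneous Kähler surface;*
2. $\ln(1+|z_1|^2+|z_2|^2)+\psi(z_3)$, *with $\psi=|z_3|^2$ or $\psi=-b\ln(1-|z_3|^2)$, $b>0$;*
3. $\ln(1+2|z|^2+|z_1^2+z_2^2+z_3^2|^2)$;
4. $\ln(1+|z_1|^2+|z_2|^2)+b\ln(1+|z_3|^2+|z_2-z_1z_3|^2)$, $0<b\le1$;
5. $-b\ln(1-|z_1|^2-|z_2|^2)+\ln(1+|z_3|^2-|z_2-z_1z_3|^2)$, $b>1$.

**III.** *The hypersurfaces $\sum\varepsilon_j|\xi_j|^2=c$ in the quadric $\{\sum\varepsilon_j\xi_j^2=1\}\subset\mathbb C^5$, where*

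1. $\varepsilon=(1,1,1,1,1)$, $c>1$;
2. $\varepsilon=(1,1,1,1,-1)$, $0<|c|<1$;
3. $\varepsilon=(1,1,1,-1,-1)$, $c<-1$;

*and the following hypersurfaces in the variables $z,\zeta\in\mathbb C^2$:*

4. $|1+z_1\zeta_1+z_2\zeta_2|^2=c(1+|z|^2)(1+|\zeta|^2)$, $0<c<1$;
5. $|1-z_1\zeta_1-z_2\zeta_2|^2=c(1-|z|^2)(1-|\zeta|^2)$, $c>1$, $|z|,|\zeta|<1$;
6. $|1-z_1\bar\zeta_1-z_2\bar\zeta_2|^2=c(1-|z|^2)(1-|\zeta|^2)$, $c>1$, $|z|,|\zeta|<1$.

**IV.** *The hypersurfaces*
$$v=|z_3|^2+\frac{c|z_2|^2-\operatorname{Re}z_2^2}{y_1},\qquad c>1,\quad y_1>0,\quad z_2\ne0 .$$

**THEOREM 2.2.** *The hypersurfaces of classes III and IV are pairwise inequivalent, and none is equivalent to a hypersurface of class I or II. Their symmetry algebras are those given in the Appendix.*

Every hypersurface of class II, III or IV has a stabilizer of positive dimension. So the main theorem of [5] persists in the next dimension.

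**Corollary 2.3.** *Every simply homogeneous SPC hypersurface in $\mathbb C^4$ is equivalent to a tube with an affinely homogeneous base.*

**Remark 1.** The surfaces in II.1 are known [22]. They are the Hermitian symmetric ones and those with $\psi=y_2^2/y_1-b\ln y_1$, $b>0$. We do not use this fact, and we do not claim that classes I and II are free of repetitions.

**Remark 2.** What is new is the completeness of the list. Families III.1 and III.4 are the Morimoto–Nagano hypersurfaces [13], and the other families in III are natural noncompact analogues. The section $z_3=0$ of IV is equivalent to the Cartan-type family (3.10) of [2]; compare the non-Vaisman metrics in [23]. Family IV has a transitive algebra of the kind studied in [9].

## 3. Scheme of the proof

### 3.1. The algebraic data

The sphere belongs to class I, so let $M$ be nonspherical. There is a unique contact form $\theta$ with positive Levi form for which the Chern–Moser tensor has norm 1. The algebra $\mathfrak g(M)$ preserves $\theta$ and the associated Riemannian metric.

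Let $\mathfrak g$ be a transitive algebra, $\mathfrak h$ its stabilizer at $o$, and $\mathfrak q\subset\mathfrak g_{\mathbb C}$ the kernel of the evaluation map $\mathfrak g_{\mathbb C}\to\mathbb C^4$. Evaluating at $o$, we regard $\theta$ as a linear form on $\mathfrak g$. Then $\mathfrak q$ is a subalgebra, and
$$\mathfrak q\cap\bar{\mathfrak q}=\mathfrak h_{\mathbb C},\qquad \mathfrak q+\bar{\mathfrak q}=\ker\theta_{\mathbb C},\qquad i\theta([W,\bar W])\ \text{is definite on }\mathfrak q/\mathfrak h_{\mathbb C}.\tag{3.1}$$
Let $\mathfrak g_\theta$ be the kernel of the form $\theta([\cdot,\cdot])=d\theta$. Then $V=\mathfrak g/\mathfrak g_\theta$ has dimension 6, and $\mathfrak h=\mathfrak g_\theta\cap\ker\theta$. For a subalgebra $\mathfrak s$ we define $\mathfrak s_\theta$ and $V_{\mathfrak s}$ in the same way. Three facts will be used repeatedly.

**(a)** The algebra $\mathfrak h$ acts faithfully on $\mathfrak g/\mathfrak h$ by skew-symmetric operators. So it contains no nonzero ad-nilpotent element and no nonzero ideal of $\mathfrak g$. Consequently $\theta$ vanishes on no nonzero ideal.

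**(b)** Let $\mathfrak s$ be a semisimple subalgebra with $\mathfrak s_\theta\subset\mathfrak g_\theta$, for example an ideal. The Killing dual of $\theta|_{\mathfrak s}$ is semisimple, because its nilpotent part lies in $\mathfrak h$. If it is nonzero, then $\theta\ne0$ on $\mathfrak s_\theta$.

**(c)** The pair $(\mathfrak g,\mathfrak q)$ determines $M$. Namely, $M$ is locally a $\mathfrak g$-orbit in any complex homogeneous space of $\mathfrak g_{\mathbb C}$ whose stabilizer is conjugate to $\mathfrak q$.

We call $M$ *Sasakian* if the Reeb field of $\theta$ belongs to $\mathfrak g(M)$. In that case it is central.

**LEMMA 1.** *Suppose $M$ is not Sasakian. Then $\mathfrak g$ has no centre, and $\mathfrak q$ is its own normalizer in $\mathfrak g_{\mathbb C}$.*

*Suppose also that $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$ with nonzero ideals $\mathfrak g_j$. Let $\mathfrak p_j$ be the projection of $\mathfrak q$ to $(\mathfrak g_j)_{\mathbb C}$, and let $\mathfrak q_j=\mathfrak q\cap(\mathfrak g_j)_{\mathbb C}$. Then $\mathfrak d=\mathfrak p_1/\mathfrak q_1\cong\mathfrak p_2/\mathfrak q_2$ is nonzero and has no centre.*

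*Proof.* An element normalizing $\mathfrak q$ and not lying in it defines a nonzero holomorphic field commuting with $\mathfrak g$. So does a nonzero central element. A nonzero complex multiple of this field is tangent to $M$ at $o$, hence everywhere. It is invariant and lies in the kernel of $d\theta$, so it is a constant multiple of the Reeb field. This contradicts the hypothesis.

If $\mathfrak d=0$, then by (3.1) the hyperplane $\ker\theta$ contains one of the $\mathfrak g_j$, contrary to (a). An element of $\mathfrak p_2$ representing a nonzero central element of $\mathfrak d$ would normalize $\mathfrak q$ without lying in it. $\square$

**Choice of the algebra.** Consider pairs consisting of a transitive algebra $\mathfrak g$ and an abelian ideal $\mathfrak a\subset\mathfrak g$. If $M$ is Sasakian, require that $\mathfrak g$ contain the Reeb field. Choose a pair with $k=\dim\mathfrak a$ **maximal**, and then with $\dim\mathfrak g$ **minimal**.

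Then $\mathfrak a$ contains the centre, and no proper transitive subalgebra of $\mathfrak g$ contains $\mathfrak a$. In particular, if $\mathfrak g$ is solvable then $\mathfrak h=0$, because any complement to $\mathfrak h$ containing the nilradical is a subalgebra. The proof is divided according to $k$.

### 3.2. The support function

This subsection and the next apply to any transitive algebra and any abelian ideal $\mathfrak a$ of dimension $k\ge1$. By (a) and (3.1), $\mathfrak a_{\mathbb C}\cap\mathfrak q=0$. So there are coordinates $(w,\zeta)\in\mathbb C^k\times\mathbb C^{4-k}$ in which $\mathfrak a$ consists of the real translations of $w$. Every field of $\mathfrak g$ then has the form
$$(Aw+f(\zeta))\,\partial_w+\eta(\zeta)\,\partial_\zeta,\qquad A\in\mathfrak{gl}(k,\mathbb R).$$
**If $k=4$, this already shows that $M$ is of class I.**

Let $Y$ be the $\zeta$-space, and write $M=\{\operatorname{Im}w\in S_\zeta\}$. Since $\theta|_{\mathfrak a}\ne0$, we may assume that $M$ is a graph $v_1=\varphi(v',\zeta)$ with $\varphi$ strictly plurisubharmonic. Let
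$$H(\zeta,p)=\min_{v\in S_\zeta}\langle p,v\rangle$$
be the local support function. Here $p$ ranges over an open cone in $\mathfrak a^*$, whose projectivization we call $P$. Put
$$\gamma=-\operatorname{Hess}_pH,\qquad \omega_p=i\partial_\zeta\bar\partial_\zeta H.$$
Then
$$\gamma>0\ \text{transversally to }p,\qquad \omega_p>0.\tag{3.2}$$
The first inequality expresses the strict convexity of $S_\zeta$. For the second, differentiation gives
$$H_{\zeta\bar\zeta}=p_1\left(\varphi_{\zeta\bar\zeta}-\varphi_{\zeta v'}\varphi_{v'v'}^{-1}\varphi_{v'\bar\zeta}\right),\qquad p_1>0,$$
and the bracket is a Schur complement in the complex Hessian of $\varphi$.

The Gauss map identifies $M/\mathfrak a$ with $Y\times P$. Thus $\mathfrak g/\mathfrak a$ is transitive on $Y\times P$, with stabilizer isomorphic to $\mathfrak h$.

Write $H\equiv H'$ if $H-H'$ is linear in $p$ and pluriharmonic in $\zeta$. Such a difference is removed by a change $w\mapsto w+f(\zeta)$. A pair $(A,\eta)$, acting on $p$ by the dual representation, lifts to a symmetry exactly when the derivative of $H$ along it is $\equiv0$. Equivalently, it preserves $\gamma$ and $\omega$.

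Let $\mathfrak c$ be the centralizer of $\mathfrak a$. For $X\in\mathfrak c$ tangency means $(\eta+\bar\eta)H=\langle p,\operatorname{Im}f\rangle$. So $\mathfrak c/\mathfrak a$ acts faithfully on $Y$. Cross-differentiating two such equations gives
$$\omega_p(X,X')=\tfrac12\langle p,[X,X']\rangle\qquad\text{if }X,X'\in\mathfrak c,\ [X,X']\in\mathfrak a.\tag{3.3}$$

A function or tensor is a *semi-invariant* if the flows multiply it by constants. By homogeneity, we may move the base point whenever convenient.

We also recall Lie's description of transitive finite-dimensional algebras of holomorphic fields in one variable. In a suitable coordinate they consist of Möbius fields. The solvable ones consist of affine fields, and the abelian ones of translations. Sorting by the dimension of the translation part, a transitive real algebra of affine fields
$$\text{contains all translations, or is conjugate to }\ \mathbb C\,\zeta\partial_\zeta\ \text{ or to }\ \langle\partial_\zeta,\zeta\partial_\zeta\rangle_{\mathbb R}.\tag{3.4}$$

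### 3.3. Four reduction lemmas

**LEMMA 2.** *If a transitive algebra has a 3-dimensional abelian ideal with $\mathfrak c\ne\mathfrak a$, then $M$ is of class I or II.*

*Proof.* Here $Y$ is a curve. If the orbits of $\mathfrak c$ in $Y$ are one-dimensional, then $\mathfrak c$ is a 4-dimensional abelian ideal, and $M$ is of class I.

Otherwise $\mathfrak c$ is transitive on $Y$, so $\gamma$ does not depend on $\zeta$ and $H=H_0(p)+\langle p,\Psi(\zeta)\rangle$. The $\mathfrak a$-valued form $i\partial\bar\partial\Psi$ is $\mathfrak c$-invariant. Hence
$$H\equiv H_0(p)+\langle p,e\rangle\psi(\zeta),\qquad\langle p,e\rangle>0,$$
where $\psi$ is a potential of a metric of constant curvature. Thus $M=\{v-\psi(\zeta)e\in S\}$. The stabilizer of a point of $Y$ acts transitively on $S$ by affine maps having $e$ as an eigenvector.

In the flat case take $\psi=t^2$ with $t=\operatorname{Im}\zeta$. These affine maps extend by dilations of $t$. Together with $(v,t)\mapsto(v+(2at+a^2)e,\ t+a)$, they show that $M$ is of class I.

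In the curved case all homotheties of the metric are isometries, so the affine maps fix $e$. For negative curvature take $\psi=-b\ln t$, which gives class I again. For positive curvature, $M$ is $v_1=F(v_2,v_3)+b\ln(1+|\zeta|^2)$, where $\operatorname{Hess}F$ has a transitive affine group. This is II.1. $\square$

We write $\mathfrak n_3$ and $\mathfrak n_5$ for the Heisenberg algebras.

**LEMMA 3.** *If a transitive algebra has an ideal $\mathfrak u\cong\mathfrak n_3\oplus\mathbb R$ with $\mathfrak q\cap\mathfrak u_{\mathbb C}\ne0$, then $M$ is of class I or II.*

*Proof.* **Step 1: an identity.** Let $\mathfrak u=\langle e_1,e_2,e_3,N\rangle$ with $[e_3,N]=e_1$. By (3.1) we can straighten $e_1,e_2,e_3$ to $\partial_{w_1},\partial_{w_2},\partial_z$. Let $\zeta$ be the fourth coordinate. The ideal has complex rank 3, so after a shift of $z$,
$$N=z\,\partial_{w_1}+\beta(\zeta)\,\partial_{w_2}+\tau(\zeta)\,\partial_z .$$
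Apply §3.2 to the centre $\langle e_1,e_2\rangle$ of $\mathfrak u$, with signs chosen so that $p_1>0$. Put $t=\operatorname{Im}z$, $\beta_2=\operatorname{Im}\beta$, $\tau_2=\operatorname{Im}\tau$ and $s=p_2/p_1$. By (3.3), $\tau_2>0$. Invariance under $N$ gives
$$\frac H{p_1}=G(\zeta,s)+\frac{t^2}{2\tau_2}+\frac{s\beta_2t}{\tau_2}=G-\frac{s^2\beta_2^2}{2\tau_2}+\frac{(\operatorname{Im}(z+s\beta))^2}{2\tau_2}.$$
The complex Hessian of the last term has rank one and is positive on $\partial_z$. So $\omega_p$ induces on the $\zeta$-line a quotient metric proportional to $p_1\rho\,|d\zeta|^2$, where
$$\rho=\Delta G-s^2K>0,\qquad K=\Delta\frac{\beta_2^2}{2\tau_2}=\tau_2\left|\nabla\frac{\beta_2}{\tau_2}\right|^2 .$$
With $\Gamma=-G_{ss}>0$ we obtain
$$\rho_{ss}+\Delta\Gamma=-2K.\tag{3.5}$$
The algebra acts affinely on $s$ and multiplies $p_1$ by constants. It preserves $p_1\rho|d\zeta|^2$ and $\gamma=p_1\Gamma\,ds^2$. By (3.5) it also preserves $p_1K\,ds^2|d\zeta|^2$.

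**Step 2: $K=0$.** Otherwise $K>0$ everywhere, and $K\,ds^2/\rho$ and $K|d\zeta|^2/\Gamma$ are invariant. For fixed $\zeta$, the metric $ds^2/\rho$ has a nonzero affine Killing field. So $\sqrt\rho$ is affine in $s$, and $\rho_{ss}\ge0$. We now fix $s$ and show that $\Delta\Gamma\ge0$, contradicting (3.5). The stabilizer $\mathfrak g_s$ is transitive in $\zeta$, and $\Gamma$ and $K|d\zeta|^2$ are semi-invariants for it.

If $\tau$ is constant, take $\zeta=\beta$. Then $K$ is constant, so $\mathfrak g_s$ acts affinely and preserves $|d\zeta|^2/\Gamma$. By (3.4), $\Gamma$ is a constant, or a multiple of the squared distance to a point or to a line. In each case $\Delta\Gamma\ge0$.

If $\tau$ is not constant, take $\zeta=\tau$. At the point $\tau$, the line $\mathfrak q\cap\mathfrak u_{\mathbb C}$ is spanned modulo $e_1$ by $N-\tau e_3-\beta(\tau)e_2$. This curve in $\mathbb P(\mathfrak u_{\mathbb C}/\mathbb Ce_1)$ is equivariant. In particular, $\mathfrak g$ acts on $\tau$ by real Möbius fields. Choose $e_3,N$ so that the image of $\mathfrak g_s$ contains $\langle\partial_\tau,\tau\partial_\tau\rangle$. Then $\Gamma$ and $K$ are multiples of $\tau_2^{\,j}$ and $\tau_2^{\,j-2}$ for some real $j$.

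A commutator lifting $\partial_\tau$ acts nilpotently on $\mathfrak u/\mathbb Re_1$, and the curve is one of its complex orbits. Hence $\beta$ is a polynomial, $K$ is rational, and $j$ is an integer. So $j(j-1)\ge0$, and again $\Delta\Gamma\ge0$.

**Step 3: reduction to Lemma 2.** Now $\beta_2/\tau_2$ is constant, so a change of basis in $\mathfrak u$ gives $\beta=0$. Let $\mathfrak r'$ be the algebra induced by $\mathfrak g$ in the variables $(\zeta,p)$. Let $\mathfrak c'$ be the ideal of its fields with zero $p$-component.

We claim $\mathfrak c'\ne0$. Otherwise $\mathfrak r'$ is the whole triangular algebra in $\mathfrak{gl}(2,\mathbb R)$, and it is simply transitive in $(\zeta,s)$. The scalar matrices then act nontrivially on $\zeta$. They are central, so $\mathfrak r'$ acts on $\zeta$ by translations, and its derived algebra is spanned by $\partial_s$. Hence $\rho$ and $\Gamma$ do not depend on $s$. So $\Gamma$ is harmonic by (3.5), and it is the exponential of a real affine function. It is therefore constant. But then the scalars do not preserve $p_1\Gamma\,ds^2$. This proves the claim.

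Put $\mathfrak a_3=\langle e_1,e_2,e_3\rangle$. If $\tau$ is constant, each field of $\mathfrak r'$, combined with a suitable real dilation of $z$, lifts to a symmetry normalizing $\mathfrak a_3$. Together with $\mathfrak u$ these lifts are transitive. The lifts of $\mathfrak c'$ centralize $\mathfrak a_3$.

If $\zeta=\tau$, we may assume that the image of $\mathfrak g$ on the $\tau$-line is $\langle\partial_\tau,\tau\partial_\tau\rangle$ or $\mathfrak{sl}(2,\mathbb R)$. The ideal $\mathfrak c'$ contains $\partial_\tau$, and in the second case it is all of $\mathfrak{sl}(2,\mathbb R)$. So the preimage of $\langle\partial_\tau,\tau\partial_\tau\rangle$ is transitive, and it normalizes $\mathfrak a_3$. The field $\partial_\tau$ has a lift $\partial_\tau+f(\tau)\partial_w$ centralizing $\mathfrak a_3$.

In both cases Lemma 2 applies to the normalizer of $\mathfrak a_3$ in $\mathfrak g(M)$. $\square$

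**LEMMA 4.** *Let a Kähler form on a domain in $\mathbb C^2$ be invariant under real translations and nonzero on $\mathbb R^2$. Suppose it has a transitive algebra of affine homotheties whose linear parts are real and conformal. Then its coefficients are constant.*

*Proof.* Put $t=\operatorname{Im}z$. Since the form is closed, its Hermitian matrix has constant imaginary part, and its real part is $\operatorname{Hess}F(t)$ for some $F$. The imaginary part is nonzero, so each homothety factor equals the determinant of the linear part. Hence $\Delta F$ and the norm of the trace-free part of $\operatorname{Hess}F$ are constant. The trace-free part is then given by a holomorphic function of $t_1+it_2$ of constant modulus, so it is constant. $\square$

**LEMMA 5.** *Suppose a transitive algebra $\mathfrak g$ has an ideal $\mathfrak n\cong\mathfrak n_5$ with centre $\mathbb Re$. Suppose that $\mathfrak g/\mathfrak n$ is abelian and that $U=\mathfrak n/\mathbb Re$ has no one-dimensional composition factor. Then $M$ is spherical.*

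*Proof.* Write $M$ as $v=\varphi$ with $e=\partial_w$. We show that the metric with potential $\varphi$ is flat. The space $U$ acts on $Y$ by commuting fields, of complex rank 2 or 3.

In rank 2, the calculation in Lemma 3 gives coordinates $(z_1,z_2,\zeta)$ in which
$$\varphi=\tfrac12\,t^{T}(\operatorname{Im}\tau(\zeta))^{-1}t+f(\zeta),\qquad t=\operatorname{Im}z.$$
Here $\tau$ is an equivariant holomorphic map to the Siegel half-space. The abelian algebra $\mathfrak g/\mathfrak n$ acts on $\zeta$ by all translations. So $\tau$ extends equivariantly to $\mathbb C$, and it is constant by Liouville's theorem. The function $\Delta f$ is a semi-invariant, hence the exponential of a real affine function. So the metric is flat.

In rank 3, $U$ is a real subspace of translations of $\mathbb C^3$, and $\mathfrak g$ acts affinely. The complex line $U_0=U\cap iU$ is invariant. So is its symplectic complement $U_1\subset U$, on which $\mathfrak g/\mathfrak n$ acts irreducibly and hence conformally. By (3.3), the metric is the product of a flat metric on $U_0$ and a metric on $U_1+iU_1$. Lemma 4 applies to the second factor. $\square$

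## 4. Algebras with a three-dimensional abelian ideal

We return to the pair $(\mathfrak g,\mathfrak a)$ chosen in §3.1.

**Proposition 4.1.** *If $k=3$, then $M$ is of class I or II.*

By Lemma 2 we may assume $\mathfrak c=\mathfrak a$, so that $\mathfrak r=\mathfrak g/\mathfrak a\subset\mathfrak{gl}(3,\mathbb R)$. The stabilizer acts faithfully and skew-symmetrically on $\mathfrak a$ and fixes $\theta|_{\mathfrak a}$. So $\dim\mathfrak h\le1$.

If $\dim\mathfrak h=1$, then $\mathfrak r$ is nonsolvable of dimension 5. Its Levi factor is $\mathfrak{sl}(2,\mathbb R)$, acting on $\mathbb R^2\oplus\mathbb R$, and $\mathfrak h$ projects onto a rotation subalgebra of it. The radical and a Borel subalgebra then give a smaller transitive algebra, which is impossible.

So $\mathfrak r$ has dimension 4 and is simply transitive on $Y\times P$. Let $\mathfrak r_Y$ be its image on the curve $Y$. Let $\mathfrak r_0$ be the stabilizer of the base point of $Y$; it is simply transitive on $P$.

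We use the following observation. If an abelian linear algebra containing an invertible matrix preserves $\operatorname{Hess}H_0$, then $H_0$ becomes invariant after subtracting a linear function. Indeed, the cocycle $A\mapsto A\cdot H_0$ is then a coboundary.

### 4.1. First case: $\mathfrak r$ is triangular

It suffices to find a nilpotent matrix of rank one that spans an ideal of $\mathfrak r$ and acts trivially on $Y$. The preimage of that ideal in $\mathfrak g$ satisfies the hypotheses of Lemma 3.

If $\mathfrak r_Y$ is abelian, take an ideal $\mathbb RN\subset[\mathfrak r,\mathfrak r]$. It exists because abelian subalgebras of $\mathfrak{gl}(3)$ have dimension at most 3. If $N$ has rank two, then $\mathfrak r$ is the whole 4-dimensional normalizer of $\mathbb RN$, and we take $N^2\in[\mathfrak r,\mathfrak r]$ instead.

If $\mathfrak r_Y$ is not abelian, it is an algebra of affine fields without centre. Its ad-nilpotent elements are translations. A scalar matrix in $\mathfrak r$ would act trivially on $Y\times P$. So $\mathfrak r$ embeds with codimension one in the triangular algebra modulo scalars. There are two possibilities.

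- The image contains $E_{12}$ and $E_{23}$. Their lifts act on $Y$ by translations, so their commutator $E_{13}$ acts trivially.
- After conjugation, the image is spanned by the diagonal, by $E_{13}$, and by one of $E_{12},E_{23}$. These two matrices span ideals of $\mathfrak r$ with different weights. All nonzero translations have the same weight, so one of the two acts trivially.

### 4.2. Second case: $\mathfrak r$ is solvable but not triangular

Now $\mathfrak a$ has composition factors of dimensions 1 and 2. So $\mathfrak r\subset(\mathbb C\oplus\mathbb R)\ltimes\mathfrak b$, where $\mathfrak b\cong\mathbb R^2$ is the off-diagonal block. By dimension and irreducibility, $\mathfrak b\subset\mathfrak r$.

Suppose $\mathfrak a$ has an invariant line $\mathbb Re$. The brackets of lifts of $\mathfrak b$ span an invariant subspace of $\mathfrak a/\mathbb Re$ of dimension at most one, which must be zero. So the preimage of $\mathfrak b$ is $\mathfrak n_5$, and Lemma 5 makes $M$ spherical.

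Suppose $\mathfrak a$ has an invariant plane. Then $\mathfrak b$ acts on $\mathfrak a^*$ by the fields $p_1\partial_{p_3}$ and $p_2\partial_{p_3}$. They are not transitive on $P$, so $\mathfrak b\ne\mathfrak r_0$. By irreducibility, $\mathfrak b$ acts on $Y$ by all translations.

The algebra $\mathfrak r_0\cong\mathfrak r/\mathfrak b$ is abelian. Choose coordinates in which it is block diagonal and conformal in $p'=(p_1,p_2)$. With a suitable coordinate $\zeta=x_1+ix_2$, invariance of $\gamma$ gives
$$H=H_0(p',\,p_3-x_1p_1\mp x_2p_2)+\langle p,\Psi(\zeta)\rangle.$$
Hence
$$\Delta H(0,p)+|p'|^2\gamma_{33}=\langle p,\Delta\Psi(0)\rangle .$$
Both terms on the left are positive. They are semi-invariants of $\mathfrak r_0$ of the same weight, since both are traces of invariant forms on $T_0Y$. By transitivity on $P$ they are proportional. The right side is then a linear semi-invariant, hence a multiple of $p_3$.

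So $\gamma_{33}$ is a multiple of $p_3/|p'|^2$, and $\mathfrak r_0$ preserves $p_3^3/|p'|^2$. Thus $\mathfrak r_0$ is spanned by the rotation of $p'$ and $\operatorname{diag}(3,3,2)$. By the observation above, $H_0=\mathrm{const}\cdot p_3^3/|p'|^2$ up to a linear function. Its Hessian in $p'$ is not definite, contrary to (3.2).

### 4.3. Third case: $\mathfrak r$ is not solvable

Here $\mathfrak r=\mathfrak s\oplus\mathbb RZ$ with $\mathfrak s$ simple. Since $\dim\mathfrak r_Y\ge2$, the factor $\mathfrak s$ acts nontrivially on $Y$, and then $Z$ acts trivially. So $Z$ is not scalar. It follows that $\mathfrak s=\mathfrak{sl}(2,\mathbb R)$ acts on $p'$, and $Z=\operatorname{diag}(\mu,\mu,\nu)$ with $\mu\ne\nu$. We identify $Y$ with a neighbourhood of $i$ in the upper half-plane. The algebra $\mathfrak r_0$ is spanned by $Z$ and the rotation of $p'$.

If $\nu=0$, the observation applies to the $p'$-component of the cocycle. After subtracting an affine function, $H(i,p',1)$ changes only by constants under rotations and dilations. So it is a combination of $1$, $\ln|p'|$ and $\arg p'$. It is harmonic, contrary to (3.2).

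If $\nu\ne0$, then $H(i,p)=-\kappa|p'|^\alpha|p_3|^{1-\alpha}$ up to a linear function. Strict concavity in $p'$ forces $\kappa>0$ and $\alpha>1$. Invariance of $\gamma$ gives
$$H=-\kappa\,Q^{\alpha/2}|p_3|^{1-\alpha}+\langle p,\Psi(\zeta)\rangle,\qquad Q=\frac{|p_1+\zeta p_2|^2}{\operatorname{Im}\zeta}.$$
The first term is $\mathfrak r$-invariant. So $\Delta\Psi(i)$ is fixed by $\mathfrak r_0$ and therefore vanishes. Since $\ln Q$ is subharmonic, $\Delta H\le0$ at $\zeta=i$, contrary to (3.2). Proposition 4.1 is proved. $\square$

## 5. Algebras whose abelian ideals have dimension at most two

Let $k\in\{1,2\}$. Let $\mathfrak u$ be the nilradical of $\mathfrak c$, and put $U=\mathfrak u/\mathfrak a$. By maximality, $\mathfrak a$ is the centre of $\mathfrak u$. Also $[\mathfrak u,\mathfrak u]\subset\mathfrak a$, since otherwise the next-to-last nonzero term of the lower central series would enlarge $\mathfrak a$. Maximality gives further that
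$$\text{the bracket }\Lambda^2U\to\mathfrak a\text{ vanishes on no nonzero invariant subspace of }U.\tag{5.1}$$

### 5.1. The case $k=2$, $U\ne0$

**Proposition 5.1.** *In this case $M$ is of class I or II.*

*Proof.* By (a), $U$ acts locally freely on $Y$, so $\dim U\le4$. Dimension 1 contradicts (5.1). So does dimension 3: the kernel of $\Lambda^2U\to\mathfrak a$ either determines an invariant isotropic plane, or is 2-dimensional, in which case the bracket has a radical.

Let $\dim U=4$. Then $U$ acts by all translations of $Y\subset\mathbb C^2$, and $\mathfrak g$ acts affinely. Invariance of $\gamma$ and $\omega$ gives
$$H\equiv H_0(p)+\langle p,\Phi(\zeta,\zeta)\rangle,\tag{5.2}$$
where $\Phi$ is a vector-valued Hermitian form.

Let $\dim U=2$. Then $U$ is irreducible, and $[\mathfrak u,\mathfrak u]=\mathbb Re_1$ is an ideal. By Lemma 3 we may assume $\mathfrak q\cap\mathfrak u_{\mathbb C}=0$. Then $U$ acts on $Y$ by the real translations, and $\mathfrak g$ acts affinely with real linear parts. We show that (5.2) holds here too.

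The linear parts form an irreducible algebra, so they are conformal unless they contain $\mathfrak{sl}(2,\mathbb R)$. A Levi factor acts trivially on $\mathfrak a$ and so preserves each $\omega_p$. Together with $U$, a factor $\mathfrak{sl}(2,\mathbb R)$ acting nontrivially on $U$ would give a Killing field with nonzero nilpotent linear part at a zero. This is impossible, so the linear parts are conformal. By (3.3) and Lemma 4, applied to the stabilizer $\mathfrak g_s$ of $s=p_2/p_1$, each $\omega_p$ has constant coefficients.

The imaginary part of the matrix of $\omega_p$ is a fixed nonzero multiple of $p_1$. So its trace divided by $p_1$ is invariant, hence constant. Differentiating twice in $s$ shows that $\Gamma=-(H/p_1)_{ss}$ is harmonic in $t=\operatorname{Im}\zeta$.

Apply (3.4) to the action of $\mathfrak g_s$ on the $t$-plane. In the third case $\mathfrak g_s$ would be the kernel of the rotation character of $\mathfrak g$, hence an ideal. Its line of translations would be invariant, contrary to irreducibility. In the first two cases the logarithm of the semi-invariant $\Gamma$ is harmonic as well. So $\Gamma$ does not depend on $t$, and (5.2) follows.

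Finally, (5.2) implies class I. One component of $\Phi$ is definite, so both components can be made real and diagonal. Then $M$ is equivalent to the tube over $\{v-2\Phi(t,t)\in S\}$. The stabilizer of $\zeta=0$ is transitive on $S$, and its linear parts $(A,B)$ satisfy
$$A\Phi=\Phi(B\cdot,\cdot)+\Phi(\cdot,B\cdot).$$
This relation remains true with $\operatorname{Re}B$ in place of $B$. The resulting affine fields, together with the translations of $t$ compensated by shears in $v$, are transitive on the base. $\square$

Two situations remain.

**(A)** $k=2$ and $U=0$. The radical of $\mathfrak c$ centralizes its nilradical $\mathfrak a$, so it equals $\mathfrak a$. Hence $\mathfrak c=\mathfrak s\oplus\mathfrak a$, where $\mathfrak s$ is a semisimple ideal of $\mathfrak g$. It is nonzero because $\dim\mathfrak g/\mathfrak c\le4$.

**(B)** $k=1$ and $\mathfrak a=\mathbb Re$. Then $\mathfrak u$ is the nilradical of $\mathfrak g$. Identify $U$ with $\mathfrak u\cap\ker\theta$, on which $\theta([\cdot,\cdot])$ is nondegenerate. Its orthogonal complement is the subalgebra $\mathfrak l=\{X:[X,U]\subset U\}$. Thus $\mathfrak g=\mathfrak l\oplus U$ as a vector space, and $\mathfrak l/\mathbb Re\cong\mathfrak g/\mathfrak u$ is reductive.

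In situation (B), let $\mathfrak s$ be a Levi factor of $\mathfrak l$. It is a direct summand of $\mathfrak l$, so (b) applies. By minimality, $\theta$ is nonzero on each of its simple factors, since any other factor lies in $\mathfrak h$ and could be dropped.

### 5.2. The Sasakian case

**Proposition 5.2.** *If $M$ is Sasakian, then in situations (A) and (B) it is of class II.*

*Proof.* Straighten the Reeb field. Then $M$ is $v=\varphi(z)$, where $\varphi$ is a potential of a locally homogeneous Kähler metric. The algebra $\mathfrak g_\theta$ is spanned by $\mathfrak h$ and the Reeb field, so it normalizes $\mathfrak q$.

Suppose $\mathfrak g=\mathfrak s_1\oplus\mathfrak g'$ with $\mathfrak s_1$ simple. A Cartan subalgebra of $(\mathfrak s_1)_\theta$ has only nonzero weights on $V_{\mathfrak s_1}$ and acts trivially on $V_{\mathfrak g'}$. So the Kähler metric is a product, with one factor $Y_1$ homogeneous under $\mathfrak s_1$.

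If $\mathfrak s_1$ is compact, then $Y_1$ is $\mathbb{CP}^1$, $\mathbb{CP}^2$, the quadric $Q^3$, the flag manifold of $\mathbb C^3$, or $\mathbb{CP}^3$. The standard potentials give II.1–II.4 and the sphere.

Let $\mathfrak s_1$ be noncompact. If $Y_1$ were its symmetric space, we could replace $\mathfrak s_1$ by a solvable Iwasawa subalgebra and increase $k$. So, by Borel's theorem, $Y_1$ is the $\mathbb{CP}^1$-bundle $SU(2,1)/T^2$ over the ball. The two logarithms in II.5 are potentials for a basis of its invariant closed 2-forms. Positivity at the origin gives II.5 with $b>1$.

Now suppose $\mathfrak g$ has no simple ideal. Then we are in situation (B), $e$ is central, and $\mathfrak s$ acts faithfully on $U$.

If $\mathfrak s=0$, then $\mathfrak g$ is solvable and $\mathfrak h=0$. The algebra $\mathfrak g/\mathbb Re$ is unimodular, since the abelian algebra $\mathfrak l/\mathbb Re$ acts symplectically on $U$. By Hano's theorem, $M$ is spherical.

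If $\mathfrak s\ne0$, then $U$ and $V_{\mathfrak s}$ are nonzero, so both have dimension at most 4. Since $\mathfrak s_\theta$ acts by skew-symmetric operators, each simple factor is $\mathfrak{sl}(2,\mathbb R)$ or $\mathfrak{su}(2)$, with a rotation subalgebra as stabilizer. A factor $\mathfrak{sl}(2,\mathbb R)$ could be replaced by a Borel subalgebra, contrary to minimality. Hence $\mathfrak s=\mathfrak{su}(2)$ and $\dim U=4$, and minimality gives $\mathfrak g=\mathfrak{su}(2)\ltimes\mathfrak n_5$.

A generator $J$ of $\mathfrak s_\theta$ has weights $\pm2i$ on $V_{\mathfrak s}$ and $\pm i$ on $U$. So $\mathfrak q$ is the sum of $\mathfrak h_{\mathbb C}$, a root space, and a plane in $U_{\mathbb C}$ invariant under a Borel subalgebra. This plane is either $\mathfrak s$-invariant or an eigenspace of $J$. In the second case $\theta([JX,X])$ would be definite on $U$, which is impossible because $J$ is conjugate to $-J$. In the first case $(\mathfrak g,\mathfrak q)$ is the pair of $v=|z_1|^2+|z_2|^2+\ln(1+|z_3|^2)$ with the diagonal action of $\mathfrak{su}(2)$. This is II.1. $\square$

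### 5.3. The origin of family IV

Let $\mathfrak f=\langle Z,e\rangle$ with $[Z,e]=e$. Consider the manifold of pairs $u,u'\in\mathbb C^2$ with $2u\wedge u'=1$. It has coordinates given by
$$u=(z_1,1)/z_2,\qquad u'=wu-(z_2,0)/2.\tag{5.3}$$
The group $SL(2,\mathbb C)$ acts simply transitively. It commutes with the action of $\mathfrak f$ generated by $\partial_w$ and $w\partial_w+\frac12z_2\partial_{z_2}$. The stabilizer in $\mathfrak{sl}(2,\mathbb C)\oplus\mathfrak f_{\mathbb C}$ is the graph of an isomorphism from a Borel subalgebra onto $\mathfrak f_{\mathbb C}$. All such graphs are conjugate, because all automorphisms of $\mathfrak f_{\mathbb C}$ are inner.

**Proposition 5.3.** *Let $M$ be non-Sasakian. Suppose $\mathfrak g=\mathfrak s\oplus\mathfrak g'$, with $\mathfrak s$ simple of dimension 3 and $\mathfrak g'$ solvable of dimension 4. Then $M$ is of class IV.*

*Proof.* The algebra $\mathfrak d$ of Lemma 1 is a nonzero solvable subquotient of $\mathfrak{sl}(2,\mathbb C)$ without centre. So $\mathfrak p_1$ is a Borel subalgebra, $\mathfrak q_1=0$, $\mathfrak q_2=\mathbb CW$, and $\dim\mathfrak p_2=3$.

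Since $\theta([\mathfrak p_2,W])=0$, we have $\bar W\notin\mathfrak p_2$. Therefore $\mathfrak p_2\cap\bar{\mathfrak p}_2$ is complementary to $W$ in $\mathfrak p_2$, and it is the complexification of a real subalgebra isomorphic to $\mathfrak f$. We have $[e,W]=0$ and $[Z,W]=\lambda W$.

The element $i[W,\bar W]$ commutes with $e$, so it lies in the span of $e,W,\bar W$. Its $e$-component is nonzero by (3.1). It is an eigenvector of $Z$ with eigenvalue $2\operatorname{Re}\lambda$. Hence $\operatorname{Re}\lambda=\frac12$, and the element is a multiple of $e$. Thus $\mathfrak g'=\mathbb RZ\ltimes\mathfrak n_3$, and $\mathfrak q$ is the sum of $\mathbb CW$ and a graph as above.

To obtain a model for this pair, add a variable $z_3$ to (5.3). Add the fields $a\partial_{z_3}+2i\bar az_3\partial_w$, $a\in\mathbb C$, and let $Z$ act on $z_3$ with the appropriate complex weight. By (c), $M$ is an orbit $v=|z_3|^2+f(z_1,z_2)$, where $v=f$ is an orbit of $\mathfrak s\oplus\mathfrak f$ in (5.3). The function $f$ must be strictly plurisubharmonic.

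For $\mathfrak s=\mathfrak{su}(2)$ the orbits are $\operatorname{Im}(u'\cdot\bar u)=c$. That is,
$$f=\frac{c|z_2|^2+\frac12\operatorname{Im}(\bar z_1z_2^2)}{1+|z_1|^2}.$$
At $z_1=0$ the diagonal entries of the complex Hessian are $-c|z_2|^2$ and $c$. So this case does not occur.

For $\mathfrak s=\mathfrak{sl}(2,\mathbb R)$ we discard the Levi-flat set $y_1=0$. The remaining orbits are $2\operatorname{Re}(u\wedge\bar u')=c$. That is,
$$f=\frac{c|z_2|^2-\operatorname{Re}z_2^2}{4y_1}=\frac{(c-1)|z_2|^2+2y_2^2}{4y_1}.$$
The substitution $(z_1,z_2,c)\mapsto(-z_1,iz_2,-c)$ lets us assume $y_1>0$. The functions $y_2^2/y_1$ and $|z_2|^2/y_1$ are plurisubharmonic, the second strictly so for $z_2\ne0$. Hence $f$ is strictly plurisubharmonic for $c>1$. For $c\le1$ we have $f_{z_1\bar z_1}\le0$ at the points with $y_2=0$, which every orbit contains. Rescaling $z_2$ gives IV. $\square$

### 5.4. The non-Sasakian case

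**Proposition 5.4.** *If $M$ is not Sasakian, then in situations (A) and (B) it belongs to III.3 or IV.*

*Proof.* **Situation (A).** Write $\mathfrak g=\mathfrak s\oplus\mathfrak g'$. The stabilizer acts skew-symmetrically on the plane $\mathfrak a$ and fixes a nonzero covector, so $\mathfrak h\subset\mathfrak c$.

Let $J+a\in\mathfrak h$, with $J\in\mathfrak s$ and $a\in\mathfrak a$. On the image of $\mathfrak g'$ in $\mathfrak g/\mathfrak h$ this element acts as $\operatorname{ad}a$, which is then both nilpotent and skew-symmetric. So $[a,\mathfrak g']\subset\mathfrak h\cap\mathfrak a=0$, and $a=0$ by Lemma 1. Thus $\mathfrak h\subset\mathfrak s$.

By (b), the orbits of $\mathfrak s$ in $Y$ have dimension $\dim V_{\mathfrak s}+1$, and this is at most 4. Hence $\dim\mathfrak s=3$, $\mathfrak h=0$ and $\dim\mathfrak g'=4$. Since $\dim\mathfrak g'/\mathfrak a=2$, the algebra $\mathfrak g'$ is solvable. Proposition 5.3 applies.

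**Situation (B).** Since $e$ is not central, there is $Z\in\mathfrak l$, central modulo $e$, with $[Z,e]=e$. The ideal $\mathfrak f=\langle Z,e\rangle$ of $\mathfrak l$ has no centre and only inner derivations. So $\mathfrak l=\mathfrak s\oplus\mathfrak z\oplus\mathfrak f$ with $\mathfrak z$ abelian, and
$$\mathfrak g_\theta=\mathfrak s_\theta\oplus\mathfrak z,\qquad \dim V_{\mathfrak s}+\dim U=4.$$

If $\dim U=4$, then $\mathfrak s=0$. By (5.1) and Lemma 5, $M$ is spherical.

Otherwise $\mathfrak s\ne0$. Then $\mathfrak z\subset\mathfrak h+\mathfrak s_\theta$ by (b), so $\mathfrak z=0$ by minimality.

If $U=0$, then $\mathfrak s_{\mathbb C}$ is $\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$, or it is $\mathfrak{sl}(3)$ and $\theta|_{\mathfrak s}$ is singular. In neither case is $\theta|_{\mathfrak s}$ proportional to a root. So a Cartan subalgebra of $\mathfrak h\subset\mathfrak s$ has no zero weight on $V_{\mathfrak s}$, and its zero weight space in $\mathfrak q/\mathfrak h_{\mathbb C}$ is a line. The projection of $\mathfrak q$ to $\mathfrak f_{\mathbb C}$ then has dimension at most one, contrary to Lemma 1.

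So $\dim U=2$, $\dim\mathfrak s=3$ and $\mathfrak h=0$. If $\mathfrak s$ acts trivially on $U$, Proposition 5.3 applies. Otherwise $\mathfrak g=\mathfrak{gl}(2,\mathbb R)\ltimes\mathfrak n_3$, and there are two subcases.

*Subcase 1: $\mathfrak q\cap\mathfrak u_{\mathbb C}=\mathbb CW$.* Since $\theta([\mathfrak q,W])=0$, we have $\mathfrak q=\mathbb CW\oplus\mathfrak q_0$ with $\mathfrak q_0\subset\mathfrak s_{\mathbb C}\oplus\mathfrak f_{\mathbb C}$. The algebra $\mathfrak f$ preserves $\mathbb CW$, so the proof of Lemma 1 applies to $\mathfrak q_0$. Hence $\mathfrak q_0$ is a graph over the Borel subalgebra fixing $\mathbb CW$. This determines $\mathfrak q$ up to conjugacy.

A model is the quadric $t^2+2u\wedge u'=1$. Here $\mathfrak s\oplus\mathfrak f$ acts on $u,u'$ as in §5.3, and $b\in U$ acts by $\delta t=b\wedge u$, $\delta u'=tb$. At a point with $t=0$ the stabilizer has the required form. This action embeds $\mathfrak g$ in $\mathfrak{so}(3,2)$. So $M$ is open in a level set of the invariant Hermitian form, and the computation in §6.1 gives III.3.

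*Subcase 2: $\mathfrak q\cap\mathfrak u_{\mathbb C}=0$.* Then $\mathfrak q$ projects isomorphically onto a 3-dimensional subalgebra of $\mathfrak{gl}(2,\mathbb C)$. By (3.1), this is the Borel subalgebra of a nonreal line. The element of $\mathfrak q$ lying over $Z$ is central in $\mathfrak q$ and conjugate to $Z$ under $\exp\mathfrak u_{\mathbb C}$. So $\mathfrak q$ is conjugate to that Borel subalgebra.

A model is therefore the product of the complex Heisenberg group and $\mathbb{CP}^1$. Take coordinates $w$ and $z=x+iy\in\mathbb C^2$ on the group, and let $\tau$ label the line $z_1+\tau z_2=0$. The orbits in question are
$$v=\tfrac12\,x\wedge y+a\,\frac{|y_1+\tau y_2|^2}{\operatorname{Im}\tau},\qquad y\ne0.$$
On the complex surface $\tau=-z_1/z_2$ the right side equals $(\frac12+a)\,x\wedge y$. Its complex Hessian is indefinite or zero, so no such orbit is SPC. $\square$

## 6. Semisimple algebras and final conclusions

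### 6.1. The case $k=0$

**Proposition 6.1.** *If $k=0$, then $M$ is of class III.*

*Proof.* Here $\mathfrak g$ is semisimple and $M$ is not Sasakian. By (a) and (b), $\theta$ is semisimple and nonzero on each simple factor. Take a Cartan subalgebra $\mathfrak t\subset(\mathfrak g_\theta)_{\mathbb C}$. Exactly six roots are not orthogonal to $\theta$. So $\mathfrak g_{\mathbb C}$ has type $3A_1$, $A_1+A_2$, $A_3$, $A_2$ or $B_2$.

If these six roots had distinct restrictions to $\mathfrak t\cap\ker\theta$, then $\mathfrak t$ would normalize $\mathfrak q$, contrary to Lemma 1. So $\theta$ is proportional to a difference of two roots. This excludes:

- $3A_1$, where $\theta$ has three nonzero components;
- $A_1+A_2$, where the $A_2$-component is singular;
- $A_3$, where $\theta$ is proportional to $(3,-1,-1,-1)$.

In types $B_2$ and $A_2$ it leaves only the case where $\theta$ is proportional to a root.

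*Type $B_2$, long root.* Here $\mathfrak h_{\mathbb C}=\mathfrak{sl}(2)$ and $V_{\mathbb C}=\langle E_\theta,E_{-\theta}\rangle\oplus(\mathbb C^2\otimes\mathbb C^2)$. So $\mathfrak q=\mathfrak h_{\mathbb C}+\mathbb CX+\mathbb C^2\otimes n$, with $X\in\langle E_{\pm\theta}\rangle$. The bracket of $\mathbb C^2\otimes n$ with itself is spanned by the nilpotent element $n^2$ of the second $\mathfrak{sl}(2)$. Thus $X$ is a root vector and $n$ is a weight vector. Then $\mathfrak t$ normalizes $\mathfrak q$, a contradiction.

*Type $B_2$, short root.* Here $\mathfrak h_{\mathbb C}=\mathfrak{so}(3)$, $V_{\mathbb C}=\mathbb C^3\otimes\mathbb C^2$, and $\mathfrak q=\mathfrak h_{\mathbb C}+\mathbb C^3\otimes n$. The vector $n$ is not isotropic, since $\mathfrak t$ does not normalize $\mathfrak q$. So $\mathfrak q=\mathfrak{so}(4,\mathbb C)$, and $M$ lies in a level set $\sum\varepsilon_j|\xi_j|^2=c$ of one of the three quadrics in III.

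The Levi form is the restriction of this Hermitian form to the orthogonal complement of $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$. These two vectors have Gram matrix $\frac12\operatorname{diag}(c+1,c-1)$. For the three signatures, the complement is definite exactly when $c>1$, $|c|<1$ and $c<-1$, respectively. The value $c=0$ gives the sphere in $\mathbb{CP}^4$. This yields III.1–III.3.

*Type $A_2$.* Take $\theta$ proportional to $\operatorname{diag}(1,0,-1)$. Then $\mathfrak h_{\mathbb C}$ is spanned by $\operatorname{diag}(1,-2,1)$, and (a) excludes $\mathfrak{sl}(3,\mathbb R)$. The weight spaces of $\mathfrak h$ in $V_{\mathbb C}$ are
$$V_0=\langle E_{13},E_{31}\rangle,\qquad V_+=\langle E_{12},E_{32}\rangle,\qquad V_-=\langle E_{21},E_{23}\rangle,$$
and $\mathfrak q\cap V_0=\mathbb CX$. If $X$ were nilpotent, $\mathfrak t$ would normalize $\mathfrak q$. So $\mathfrak h_{\mathbb C}+\mathbb CX$ is a Cartan subalgebra, and $\mathfrak q$ is obtained by adding two of its root spaces in $V_++V_-$. Up to duality, $\mathfrak q$ is $\mathfrak{gl}(2,\mathbb C)$ or the stabilizer of two points of $\mathbb{CP}^2$.

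Thus $M$ is an orbit of $SU(3)$ or $SU(2,1)$ in $\mathbb{CP}^2\times\overline{\mathbb{CP}^2}$ or in $\mathbb{CP}^2\times\mathbb{CP}^2$. Let $([x],[y])$ be a point of it. Levi nondegeneracy implies that $x$ and $y$ are not null. So $M$ is open in a level set of
$$I=\frac{|\langle x,y\rangle|^2}{\langle x,x\rangle\langle y,y\rangle}.$$
Since the orbit has dimension 7, $I\ne0$ and $x,y$ span a plane. This plane is nondegenerate, since otherwise $\mathfrak h$ would contain a nilpotent element. Let $n$ be orthogonal to it. The directions $(\alpha n,\beta n)$ are complex tangent to $M$. By $\mathfrak h$-invariance they are Levi-orthogonal to the remaining complex tangent direction, in which $x,y$ move within their plane.

In $\mathbb{CP}^2\times\overline{\mathbb{CP}^2}$, the complex Hessian of $\ln|I|$ is the sum of those of $-\ln|\langle x,x\rangle|$ and $-\ln|\langle y,y\rangle|$. It is definite for $SU(3)$, and for $SU(2,1)$ when both points lie in the ball. These cases are III.4 and III.5. If both points lie outside the ball, it has signature $(2,2)$ and is definite on no hyperplane. If exactly one does, it has opposite signs on $(n,0)$ and $(0,n)$.

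In $\mathbb{CP}^2\times\mathbb{CP}^2$, its value on $(\alpha n,\beta n)$ is
$$\langle n,n\rangle\left(2\operatorname{Re}\frac{\alpha\bar\beta}{\langle x,y\rangle}-\frac{|\alpha|^2}{\langle x,x\rangle}-\frac{|\beta|^2}{\langle y,y\rangle}\right).$$
This is definite exactly when $I>1$. Then the plane has signature $(1,1)$, $\langle n,n\rangle>0$, and the sign of the form is that of $-\langle x,x\rangle$. Within the plane, $I-1=|x\wedge y|^2/(\langle x,x\rangle\langle y,y\rangle)$ has strictly plurisubharmonic logarithm, so the remaining direction is positive. Hence the orbit is SPC exactly when both points lie in the ball. This is III.6. $\square$

Together with §3.2 and Propositions 4.1, 5.1, 5.2 and 5.4, this proves that the list in Theorem 2.1 is complete. Conversely, classes I and II are homogeneous and SPC by construction. Classes III and IV were obtained as orbits, and their Levi forms were computed above. Theorem 2.1 is proved.

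### 6.2. Inequivalence of the exceptional hypersurfaces

We prove Theorem 2.2. Let $M$ be of class III or IV, and let $\mathfrak g$ be the transitive algebra listed in the Appendix. For IV this is the algebra of §5.3 extended by the rotation $J$ of $z_3$.

**$M$ is not spherical.** Otherwise $\mathfrak g\subset\mathfrak{su}(4,1)$, and $\mathfrak g_{\mathbb C}$ has an open orbit in $\mathbb{CP}^4$ with stabilizer $\mathfrak q$.

- No 5-dimensional representation of $\mathfrak{sl}(3,\mathbb C)$ has an open projective orbit.
- For $\mathfrak{so}(5,\mathbb C)$, only the standard representation gives the stabilizer $\mathfrak{so}(4,\mathbb C)$. Its invariant Hermitian form is unique up to a factor, which forces $c=0$.
- The algebra $\mathfrak{su}(4,1)$ has real rank one. So the centralizer of $\mathfrak{sl}(2,\mathbb R)$ in it is compact and cannot contain $\mathfrak n_3$.

**$M$ is not Sasakian.** It suffices to check that $\mathfrak q$ fixes no nonzero vector in $\mathfrak g_{\mathbb C}/\mathfrak q$. For III this holds because $\mathfrak q$ contains a Cartan subalgebra. For IV, a vector fixed by $J$ is tangent to $z_3=0$. On that subspace $\mathfrak q$ acts as a Borel subalgebra acts on $\mathfrak{sl}(2,\mathbb C)$, with no nonzero fixed vector.

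So $M$ is not of class II. Moreover, its torsion (the Lie derivative of the CR structure along the Reeb field) is a nonzero complex symmetric form on $\mathbb C^3$. The stabilizer of such a form in $\mathfrak u(3)$ has dimension at most 4. Hence $\dim\mathfrak g(M)\le11$.

**$\mathfrak g(M)=\mathfrak g$.** For III, a $\mathfrak g$-invariant complement to $\mathfrak g$ has dimension at most 3, so it is a trivial module. It commutes with $\mathfrak g$ and is therefore zero.

For IV, consider $M'=M\cap\{z_3=0\}$. By (5.3), it is an orbit of $\mathfrak{so}(2,2)$, whose stabilizer $\mathfrak{so}(2)$ has weights $\pm i$ on the complex tangent space. The form $\theta|_{M'}$ is invariant under the transitive subalgebra $\mathfrak s\oplus\mathfrak f$, so it is a constant multiple of an $\mathfrak{so}(2,2)$-invariant contact form. Its torsion is nonzero, as above, and $\mathfrak{so}(2)$-invariant, hence of rank 2. So the symmetry algebra of $(M',\theta)$ is exactly $\mathfrak{so}(2,2)$.

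By $J$-invariance, the torsion of $M$ has kernel $\mathbb C\partial_{z_3}$. So the stabilizer in $\mathfrak g(M)$ lies in $\mathfrak{so}(2)\oplus\mathbb RJ$. If it had dimension 2, the centralizer of $J$ would be $\mathfrak{so}(2,2)\oplus\mathbb RJ$. It would then act with zero trace on the plane $[J,\mathfrak g(M)]$. But $Z$ has nonzero trace there. Hence $\mathfrak g(M)=\mathfrak g$.

**$M$ is not of class I.** Abelian subalgebras of $\mathfrak{so}(5,\mathbb C)$, $\mathfrak{sl}(3,\mathbb C)$ and $\mathfrak{sl}(2,\mathbb R)\oplus(\mathbb C\ltimes\mathfrak n_3)$ have dimension at most 3, 2 and 3, respectively. A tube requires dimension 4.

**The parameters are invariants.** An equivalence induces an isomorphism of the pairs $(\mathfrak g,\mathfrak q)$. The algebra $\mathfrak g$ distinguishes all the families except III.5 and III.6. These two differ because $\mathfrak q$ is solvable only in III.6.

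In class III, $\mathfrak q$ determines the line $\mathbb C\xi$, or the unordered pair $[x],[y]$, in the defining representation. It therefore determines $c$. In class IV, an equivalence preserves the stabilizer $\mathbb RJ$, and hence its fixed set $M'$. These Cartan-type hypersurfaces in $\mathbb C^3$ are inequivalent for different $c>1$ [2, 4]. Theorem 2.2 is proved. $\square$

## Appendix. The exceptional families

| Family | Parameter | $\mathfrak g(M)$ | Stabilizer |
|---|---|---|---|
| III.1 | $c>1$ | $\mathfrak{so}(5)$ | $\mathfrak{so}(3)$ |
| III.2 | $-1<c<1,\ c\ne0$ | $\mathfrak{so}(4,1)$ | $\mathfrak{so}(3)$ |
| III.3 | $c<-1$ | $\mathfrak{so}(3,2)$ | $\mathfrak{so}(3)$ |
| III.4 | $0<c<1$ | $\mathfrak{su}(3)$ | $\mathfrak u(1)$ |
| III.5, III.6 | $c>1$ | $\mathfrak{su}(2,1)$ | $\mathfrak u(1)$ |
| IV | $c>1$ | $\mathfrak{sl}(2,\mathbb R)\oplus(\mathbb C\ltimes\mathfrak n_3)$ | $\mathfrak u(1)$ |

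In the last row, $\mathbb C$ acts on $\mathfrak n_3$ by dilations and rotations.
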